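\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dgh}{d_{\textup{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Gromov-Hausdorff distances between spheres of proportional dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gromov-Hausdorff distance between the round spheres $\Sp^m$ and $\Sp^n$ is $\frac{\pi}{4}+\Theta(\frac1m)$ for all $m<n\leq(2+c)m$, where $c>0$ is an absolute constant. We also prove that, as $n\to\infty$ and uniformly in $m<n$, this distance equals $\varphi(\frac nm)+o(1)$ for a continuous function $\varphi$. The function $\varphi$ has a phase transition: there is a critical ratio $\lambda_c\in(2,9)$ such that $\varphi=\frac\pi4$ on $[1,\lambda_c]$, while on $[\lambda_c,\infty)$ it increases strictly towards $\frac\pi2$.
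\end{abstract}

\section{Introduction}

Throughout the article $\Sp^n$ is the unit sphere of $\R^{n+1}$, $n\geq1$, with the geodesic metric $d(x,x')=\arccos\ip{x}{x'}$. Euclidean norms are written $|x|$. For $p\leq q$ we identify $\R^p$ with the span of the first $p$ vectors of the standard basis $e_1,\dots,e_q$ of $\R^q$.

Spaces with different topology are often forced to be far apart in the Gromov-Hausdorff (GH) distance $\dgh$, and one would like to know when topology accounts for the whole distance. For instance, Rodr\'iguez Mart\'in \cite{RM1} showed that a fundamental group argument gives the exact distance, $\frac\pi4$, from $\Sp^1$ to the class of simply connected geodesic spaces. This disproved a conjecture from \cite{LMO} which had grown out of the model problem of the subject, posed by Lim, M\'emoli and Smith \cite{LMS}: to find $\dgh(\Sp^m,\Sp^n)$ for $m<n$. A quantitative Borsuk-Ulam theorem gives \cite[Theorem B]{LMS}
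\begin{equation}\label{BU}
\dgh(\Sp^m,\Sp^n)\geq\frac12\arccos\left(\frac{-1}{m+1}\right)\geq\frac\pi4+\frac1{2(m+1)},
\end{equation}
and the trivial upper bound is $\frac\pi2$. The bound (\ref{BU}) was refined in \cite{ABC}. The distance is known exactly for $m=1$ \cite{HJ,RM2}. It is also known for $n=m+1$, where Kim, Lim and M\'emoli \cite{KLM} proved that the first inequality in (\ref{BU}) is an equality (the cases $m\leq3$ are in \cite{LMS,RM2}).

In high dimensions the two extreme regimes are understood. By \cite{KLM}, the distance tends to $\frac\pi4$ when $\frac nm\to1$. Lim, M\'emoli and Wang \cite[Main Theorem (II)]{LMW1} used a volume argument to show that
\begin{equation}\label{far}
\dgh(\Sp^m,\Sp^n)\geq\frac\pi2-\sqrt{\frac mn}\left(\frac\pi2+\sqrt{\log\frac{en}{m}}\right),
\end{equation}
so the distance tends to $\frac\pi2$ when $\frac nm\to\infty$. A typical pair $(m,n)$ belongs to neither regime, which leaves the following question.

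\begin{question}\label{Q}
How does $\dgh(\Sp^m,\Sp^n)$ behave when $m\to\infty$ and $\frac nm\to\lambda\in(1,\infty)$?
\end{question}

To our knowledge, the limit had not been found for any such $\lambda$. For $n=2m$, for example, (\ref{BU}) and the join construction of \cite{KLM} place the distance between $\frac\pi4$ and $\frac\pi3$. Our first theorem says that $\Sp^{2m}$ is as close to $\Sp^m$ as $\Sp^{m+1}$ is, up to an error $O(\frac1m)$.

\begin{theorem}\label{Linear}
There are constants $c,C>0$ such that, whenever $1\leq m<n\leq(2+c)m$,
\[
\frac\pi4+\frac1{2(m+1)}\leq\dgh(\Sp^m,\Sp^n)\leq\frac\pi4+\frac Cm.
\]
\end{theorem}

For large $M$, this covers more than half of all pairs $m<n\leq M$. The second theorem concerns all pairs.

\begin{theorem}\label{Limit}
There is a continuous function $\varphi:[1,\infty)\to\left[\frac\pi4,\frac\pi2\right)$ such that
\[
\lim_{n\to\infty}\ \max_{1\leq m<n}\left|\dgh(\Sp^m,\Sp^n)-\varphi\left(\frac nm\right)\right|=0.
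\]
Moreover, there is a number $\lambda_c\in(2,9)$ such that $\varphi=\frac\pi4$ on $[1,\lambda_c]$ and $\varphi$ is strictly increasing on $[\lambda_c,\infty)$, with limit $\frac\pi2$ at infinity.
\end{theorem}

\begin{cor}\label{Threshold}
Along a sequence of pairs $m<n$ with $m\to\infty$, we have $\dgh(\Sp^m,\Sp^n)\to\frac\pi4$ if and only if $\limsup\frac nm\leq\lambda_c$.
\end{cor}

Corollary \ref{Threshold} is immediate from Theorem \ref{Limit}. It says that the Borsuk-Ulam bound (\ref{BU}) is asymptotically sharp exactly up to the ratio $\lambda_c$. Theorem \ref{Limit} also shows that $n\mapsto\dgh(\Sp^m,\Sp^n)$, $n>m$, is nondecreasing up to an error which tends to $0$ as $m\to\infty$; whether it is exactly nondecreasing is asked in \cite{LMS}. We do not determine the value of $\lambda_c$, nor a closed formula for $\varphi$ beyond $\lambda_c$.

All our upper bounds come from correspondences. A relation $R\subseteq X\times Y$ between metric spaces is a \textit{correspondence} if it projects onto both factors, and the \textit{distortion} $\dis(R)$ of a relation is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. By \cite[Theorem 7.3.25]{BBI},
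\[
\dgh(X,Y)=\frac12\inf\{\dis(R);R\subseteq X\times Y\text{ is a correspondence}\}.
\]

Section \ref{SecLinear} contains the proof of Theorem \ref{Linear}, which is probabilistic. In Section \ref{SecLimit} we construct $\varphi$ and prove its continuity and the limit formula. In Section \ref{SecPhase} we establish the phase transition, finishing the proof of Theorem \ref{Limit}.

\begin{remark}
The closest earlier works are \cite{KLM} and \cite{LMW1}. The correspondences of Sections \ref{SecLimit} and \ref{SecPhase} are modifications of the joins of \cite{KLM}, and the inequality $\lambda_c<9$ is read off from a bound in \cite{LMW1}. Working with antipodally symmetric relations, and obtaining surjectivity from the identity of an equator, are ideas from \cite{LMS}. The net and concentration arguments are standard in the local theory of normed spaces \cite{MS}. The oscillating term in Lemma \ref{Base} is modelled on information embedding schemes from communication theory \cite{CW}; see also \cite{Po} for a related problem about maps between Hamming cubes.
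\end{remark}

\section{Proof of Theorem \ref{Linear}}\label{SecLinear}

We first describe the plan. Consider the unit vectors of $\R^k\oplus\R^k$ whose two components have equal norm; most of the sphere is close to this set. On it, the normalized projection to $\Sp^{k-1}$ has distortion $\frac\pi2$. In Lemma \ref{Base} we perturb the projection so that it does strictly better. Rotated copies of the perturbed map are then available near every point of the sphere, and the difficulty is to jump from one copy to another. In Proposition \ref{Branches} we arrange that any two copies which are used at the same point take values that are orthogonal up to $O(\frac1k)$. Finally we attach to each copy a coordinate of its own, which keeps the images of different copies apart.

In this section Lipschitz constants and $\operatorname{dist}$ refer to Euclidean distances. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. We write $t_+=\max(t,0)$, and the constants implicit in $O(\cdot)$ are absolute. We use two standard facts. First, any subset of the unit ball of a $j$-dimensional normed space contains an $\eps$-net with at most $(3/\eps)^j$ points, for $0<\eps\leq1$. Second, let $\xi_1,\dots,\xi_N$ be independent uniform points of $\Sp^{k-1}$, $k\geq4$, and let $F(\xi_1,\dots,\xi_N)$ be $1$-Lipschitz for the Euclidean metric of $\R^{kN}$. Then
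\begin{equation}\label{conc}
\mathbb{P}(|F-\E F|\geq t)\leq2e^{-kt^2/4}\qquad\text{for all }t>0,
\end{equation}
because $(\Sp^{k-1})^N$ has Ricci curvature $k-2\geq\frac k2$ (see \cite[Chapter 2]{Le}).

\begin{lemma}\label{Base}
There are absolute constants $c_0,\kappa\in(0,1)$ and $L\in\mathbb{N}$ with the following property. For all large $k$, putting $q=\lfloor(2+c_0)k\rfloor$, there are an odd $1.45$-Lipschitz map $g$ from $\Sp^{q-1}$ to the closed unit ball of $\R^k$, a set $T=-T\subseteq\Sp^{q-1}$ and orthogonal maps $Q_1,\dots,Q_L$ of $\R^q$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|g(x)|=1$ whenever $\operatorname{dist}(x,T)\leq0.002$.
\item $\ip{x}{x'}\leq0.52\,|g(x)+g(x')|-\kappa$ for all $x,x'\in T$.
\item For every $x\in\Sp^{q-1}$ there is some $l$ with $Q_lx\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
h(U,V)=U+10^{-3}\cos(10U)\sin V
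\]
is odd and $1.011$-Lipschitz on $\R^2$. If $U,V$ are independent standard Gaussians, then $\mu:=(\E h^2)^{1/2}$ lies in $[1,1+10^{-6}]$. By Taylor's formula, $\sin(10h)$ differs from $\sin(10U)+10^{-2}\cos^2(10U)\sin V$ by at most $\frac12 10^{-4}$. Since $\E\cos^2(10U)\geq\frac12$ and $\E[V\sin V]=e^{-1/2}>0.6$, we get
\begin{equation}\label{corr}
\E[V\sin(10h(U,V))]>0.0025.
\end{equation}
So $h$ is very close to $U$, but it carries some information about $V$.

To $x\in\R^q$ we associate the vectors $u=\sqrt2(x_1,\dots,x_k)$, $v=\sqrt2(x_{k+1},\dots,x_{2k})$ and $\gamma,\psi\in\R^k$, where
\[
\gamma_j=k^{-1/2}\,h(\sqrt k\,u_j,\sqrt k\,v_j),\qquad\psi_j=k^{-1/2}\sin(10\sqrt k\,\gamma_j).
\]
The vectors associated to $x'$ are written with primes. Note that $|\gamma-u|\leq0.001$, $|\psi|\leq1$ and $|\psi+\psi'|\leq10|\gamma+\gamma'|$. Let $g(x)$ be the point of the closed unit ball nearest to $1.01\gamma$. Then $g$ is odd, with Lipschitz constant at most $1.01\cdot1.011\sqrt2<1.45$. The function
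\[
\omega(x)=\max\big\{\big||u|-1\big|,\ \big||v|-1\big|,\ \big||\gamma|-\mu\big|,\ 0.0025-\ip\psi v\big\}
\]
is even, and on $\{|x|\leq2\}$ it is $O(1)$ and $O(1)$-Lipschitz. We let $T=\{x\in\Sp^{q-1};\omega(x)\leq\eta\}$, for a constant $\eta\in(0,0.001)$ to be chosen. If $\operatorname{dist}(x,T)\leq0.002$, then $|\gamma|\geq0.996$, so $g(x)=\gamma/|\gamma|$. This proves (a).

Let $x,x'\in T$ and $s=|\gamma+\gamma'|\in[0,2.01]$. The last $q-2k$ coordinates of $x$ have squared norm $1-\frac12(|u|^2+|v|^2)=O(\eta)$, and the same holds for $x'$. Hence
\[
4\ip x{x'}=2\ip u{u'}+2\ip v{v'}+O(\eta)=|u+u'|^2-|v-v'|^2+O(\eta).
\]
Here $|u+u'|\leq s+0.002$, and
\[
|v-v'|\geq\ip\psi{v-v'}=\ip\psi v+\ip{\psi'}{v'}-\ip{\psi+\psi'}{v'}\geq0.005-10s-O(\eta).
\]
So $\ip x{x'}\leq F(s)+O(\eta)$, where $4F(s)=(s+0.002)^2-(0.005-10s)_+^2$. We have $F(s)<0.51s$ on $[0,2.01]$. Indeed, $F<0$ on $[0,0.0002]$, and the convex function $\frac14(s+0.002)^2-0.51s$ is negative at $0.0002$ and at $2.01$. Let $2\kappa>0$ be the minimum of $0.51s-F(s)$ on $[0,2.01]$. As $s\leq\mu|g(x)+g(x')|+2\eta$ and $0.51\mu<0.52$, we obtain (b) by fixing $\eta$ small enough.

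For (c), let $Z$ be a standard Gaussian vector in $\R^q$. By the law of large numbers and (\ref{corr}), $\omega(Z/\sqrt{2k})\to0$ and $|Z|/\sqrt{2k}\to\sqrt{1+c_0/2}$ in probability. So if $c_0$ is small enough in terms of $\eta$, then $\E\,\omega(Z/|Z|)\leq\frac\eta2$ for large $k$. By (\ref{conc}), a uniform point of $\Sp^{q-1}$ satisfies $\omega>\frac34\eta$ with probability at most $e^{-c_1k}$, for an absolute constant $c_1>0$. Take a net of $\Sp^{q-1}$ with $e^{O(k)}$ points, whose mesh is so small that $\omega$ varies by at most $\frac\eta4$ over that distance. If $Q_1,\dots,Q_L$ are independent and Haar distributed, the probability that some point $x$ of the net has $\omega(Q_lx)>\frac34\eta$ for all $l$ is at most $e^{O(k)-c_1Lk}$. This is less than $1$ for a large absolute constant $L$.
\end{proof}

From now on $c_0,\kappa,L$ are fixed. For $i\in\mathbb{N}$, let $l(i)\in\{1,\dots,L\}$ be congruent to $i$ modulo $L$.

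\begin{lemma}\label{Rotations}
For each $\tau\in(0,1)$ there are $r\in\mathbb{N}$ and $\nu_0\in(0,1)$ such that, for all large $k$ and all $N\leq\nu_0k$, there are orthogonal maps $P_1,\dots,P_N$ of $\R^k$ with the following properties. For $z=(z_1,\dots,z_L)\in(\R^k)^L$, let $M(z)$ be the $k\times N$ matrix with columns $P_iz_{l(i)}$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|M(z)\|\leq24L\max_l|z_l|$.
\item If $\max_l|z_l|\leq1$, the matrix obtained from $M(z)^{\top}M(z)$ by setting its diagonal to zero has at most $2r$ eigenvalues outside $[-\frac\tau2,\frac\tau2]$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $P_i$ independent and Haar distributed. For fixed unit vectors $\xi,\xi'\in\R^k$ and $w\in\R^N$, (\ref{conc}) shows that $|\sum_iw_i\ip{P_i\xi}{\xi'}|\leq6$ except with probability $2e^{-9k}$. So with probability tending to $1$, this holds for all the at most $12^{3k}$ triples taken from $\frac14$-nets of the three spheres. In that event the trilinear form has norm at most $24$, that is, the matrix with columns $P_i\xi$ has norm at most $24|\xi|$ for every $\xi$. Splitting the columns of $M(z)$ according to $l(i)$ gives (a).

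Now suppose that all $z_l$ are unit vectors, let $W$ be an $N\times r$ matrix with orthonormal columns, and put $\Phi(z,W)=r^{-1/2}\|M(z)W\|_F$. For fixed $(z,W)$, the columns of $M(z)$ are independent uniform points of $\Sp^{k-1}$. Also $\Phi$ is an $r^{-1/2}$-Lipschitz function of them, and $\E\Phi^2=1$. So by (\ref{conc}) we have $\E\Phi=1+O(k^{-1/2})$ and, for large $k$,
\[
\mathbb{P}\left(|\Phi(z,W)-1|>\tfrac\tau{12}\right)\leq2e^{-c_2\tau^2rk},
\]
with $c_2>0$ absolute. When (a) holds, $\Phi$ is $O(1)$-Lipschitz in $(z,W)$ for the norm $\max(|z_1|,\dots,|z_L|,\|W\|)$. So we can control $\Phi$ up to $\frac\tau{12}$ using a net with $(C_2/\tau)^{Lk+Nr}$ points, with $C_2$ absolute. Choose $r$ and $\nu_0$ so that $(\frac Lr+\nu_0)\log\frac{C_2}\tau\leq\frac12c_2\tau^2$. Then, with probability tending to $1$, (a) holds and $|\Phi(z,W)-1|\leq\frac\tau6$ for all $(z,W)$.

Fix such $P_i$. Taking eigenvectors as the columns of $W$, we see that $M(z)^\top M(z)-I$ has fewer than $r$ eigenvalues above $\frac\tau2$ and fewer than $r$ below $-\frac\tau2$. So it is the sum of a matrix of norm $\leq\frac\tau2$ and a matrix of rank $\leq2r$. For general $z$, the matrix in (b) is obtained from one of these by multiplying on both sides by $\operatorname{diag}(|z_{l(i)}|)$, so it is again such a sum. The span of its eigenvectors with eigenvalues outside $[-\frac\tau2,\frac\tau2]$ meets the kernel of the second summand trivially, which proves (b).
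\end{proof}

The inner products between the columns of $M(z)$ are typically of order $k^{-1/2}$. We now correct the columns to reach order $k^{-1}$, without increasing appreciably the rate at which these inner products change. Let $\Pi:\R^q\to\R^k$ be the coordinate projection.

\begin{prop}\label{Branches}
For every $\nu>0$ there is $C_\nu$ such that the following holds for all large $k$, with $q=\lfloor(2+c_0)k\rfloor$ and $\eps=C_\nu/\sqrt k$. There is $N\leq\nu k$, and for each $x\in\Sp^{q-1}$ there are a nonempty set $J(x)=J(-x)\subseteq\{1,\dots,N\}$ and unit vectors $f_i(x)=-f_i(-x)\in\R^k$, $i\in J(x)$, such that for all $i\in J(x)$ and $j\in J(x')$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i=j$, then $\ip x{x'}\leq0.52\,|f_i(x)+f_i(x')|-\frac\kappa2$.
\item If $i\neq j$, then $|\ip{f_i(x)}{f_j(x')}|\leq1.5\,|x-x'|+\eps^2$.
\item $|\ip{f_i(x)}{\Pi x}|\leq\eps|\Pi x|$.
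\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau\in(0,\frac1{10})$ be a small absolute constant, to be chosen at the end; the constants in $O(\cdot)$ do not depend on it. Take $g,T,Q_l$ from Lemma \ref{Base} and $r,\nu_0,P_i$ from Lemma \ref{Rotations}, with $N=\lfloor\min(\nu,\nu_0)k\rfloor$. Let
\[
A(x)=M(g(Q_1x),\dots,g(Q_Lx)),\quad\text{with columns }a_i(x)=P_i\,g(Q_{l(i)}x).
\]
We usually omit $x$ from the notation. Write $A^\top A=I-\Lambda+G$, where $\Lambda$ is diagonal and $G$ has zero diagonal. Since $M$ is linear, Lemma \ref{Rotations}(a) shows that $A$ and $G$ are $O(1)$ and $O(1)$-Lipschitz in operator norm. Let $\Theta$ be the diagonal matrix with entries
\[
\theta_i=\min\big\{1,(2-1000\operatorname{dist}(Q_{l(i)}x,T))_+\big\}.
\]
It is $O(1)$-Lipschitz, and $\Lambda\Theta=0$ by Lemma \ref{Base}(a).

\textit{Step 1: separating the large eigenvalues.} Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$, and put
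\[
S=I-\chi(G/\tau),\qquad B=G-SGS.
\]
Then $\|S\|\leq1$, and $S$ has rank at most $2r$ by Lemma \ref{Rotations}(b). Also $B=\tau\chi_1(G/\tau)$ with $\chi_1(t)=t(1-(1-\chi(t))^2)$, so $\|B\|\leq\tau$. A smooth, compactly supported function acts on symmetric matrices as a Lipschitz map for the operator norm, with a constant independent of the dimension. This follows from Fourier inversion and the inequality $\|e^{\mathrm{i}tX}-e^{\mathrm{i}tY}\|\leq|t|\|X-Y\|$. Hence $B$ is $O(1)$-Lipschitz and $S$ is $O(1/\tau)$-Lipschitz in $x$.

\textit{Step 2: correcting the small eigenvalues.} The map
\[
H\mapsto-\tfrac12\Theta\,(B+HB+BH+H^2+HBH)\,\Theta
\]
sends the set of symmetric matrices of norm $\leq\tau$ to itself, and it is $\frac14$-Lipschitz there. Let $H=H(x)$ be its unique fixed point in this set. Denoting values at $x'$ by primes, we have $\|H-H'\|\leq\frac14\|H-H'\|+O(\|B-B'\|+\|\Theta-\Theta'\|)$, so $H$ is $O(1)$-Lipschitz. Note that $\Lambda H=0$. Put
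\[
v_i=(I+H)e_i,\qquad b_i=Av_i=a_i+O(\tau).
\]
Suppose that $i\neq j$ and $\theta_i=\theta_j=1$. Then $\Lambda v_j=0$, and the $(i,j)$ entry of the fixed point equation says that $\ip{v_i}{(I+B)v_j}=0$. As $A^\top A=(I+B)-\Lambda+SGS$, we conclude that
\begin{equation}\label{lowrank}
\ip{b_i}{b_j}=\ip{Sv_i}{GSv_j}=O(|Sv_i||Sv_j|).
\end{equation}

\textit{Step 3: choosing the indices.} Let $J(x)$ be the set of indices $i$ such that
\[
Q_{l(i)}x\in T,\qquad|Sv_i|\leq\eps_0,\qquad|\ip{b_i}{\Pi x}|\leq\eps_0|\Pi x|.
\]
By Lemma \ref{Base}(c), at least $\lfloor N/L\rfloor$ indices satisfy the first condition. We have $\sum_i|Sv_i|^2=\|S(I+H)\|_F^2\leq8r$ and $\sum_i\ip{b_i}{\Pi x}^2=O(|\Pi x|^2)$, so only $O(r/\eps_0^2)$ indices violate one of the other two. Thus all the sets $J(x)$ are nonempty if we take $\eps_0=C'/\sqrt k$, with $C'$ large in terms of $\tau$ and $\nu$. We assume $k$ is so large that $\eps_0\leq\tau^2$.

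For $i\in J(x)$ we have $|a_i|=1$, and we define $f_i=b_i/|b_i|=a_i+O(\tau)$. The matrix $A$ is odd in $x$, while $G,\Theta,S,B,H$ are even, so $J$ and $f_i$ have the stated symmetries. For small $\tau$, (a) follows from Lemma \ref{Base}(b), and (c) holds for any $\eps\geq2\eps_0$. We also have $|Se_i|\leq\eps_0+\tau$, and therefore
\begin{equation}\label{row}
A^\top a_i=e_i+Be_i+SGSe_i=e_i+O(\tau)\qquad\text{for }i\in J(x).
\end{equation}

\textit{Step 4: proof of \textup{(b)}.} Let $i\in J(x)$ and $j\in J(x')$ be distinct, and let $\delta=|x-x'|$. It is enough to show that
\begin{equation}\label{goal}
|\ip{b_i}{b_j'}|\leq(1.45+O(\tau))\delta+O(\eps_0^2),
\end{equation}
since we can then fix $\tau$ small and let $\eps$ be a large multiple of $\eps_0$. If $\delta>0.001$, then (\ref{row}) gives $\ip{a_i}{a_j}=O(\tau)$. So $|\ip{b_i}{b'_j}|\leq|a_j'-a_j|+O(\tau)$, and (\ref{goal}) follows.

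If $\delta\leq0.001$, then $\theta_i=\theta_j=1$ at both $x$ and $x'$. As $|S'v_j'|\leq\eps_0$, we have $|Sv_j|\leq\eps_0+O(\delta/\tau)$. So by (\ref{lowrank}), $\ip{b_i}{b_j}=O(\eps_0^2+\tau\delta)$. Moreover,
\[
b_j'-b_j=(a_j'-a_j)+A(H'-H)e_j+(A'-A)H'e_j,
\]
where the first two terms are $O(\delta)$ and the last one is $O(\tau\delta)$. Taking the inner product with $b_i=a_i+O(\tau)$ and using (\ref{row}), we get
\[
\ip{b_i}{b_j'}=\ip{a_i}{a_j'-a_j}+(H'-H)_{ij}+O(\eps_0^2+\tau\delta).
\]
Exchanging the roles of $(x,i)$ and $(x',j)$ gives
\[
\ip{b_i}{b_j'}=\ip{a_j'}{a_i-a_i'}+(H-H')_{ji}+O(\eps_0^2+\tau\delta).
\]
We average these two equations. The middle terms cancel because $H$ and $H'$ are symmetric, and each of the first terms has absolute value at most $1.45\delta$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Linear}]
The lower bound is (\ref{BU}). For the upper bound we may assume that $m$ is large, by increasing $C$. Let $\nu=\min(10^{-3},\frac\kappa6,\frac{c_0}{10})$ and $c=\frac{c_0}2$, and apply Proposition \ref{Branches} with $k=\lfloor\frac m{1+\nu}\rfloor$. Then $k+N\leq m$ and $q-1\geq(2+c)m$, so $\Sp^m\subseteq\Sp^n\subseteq\Sp^{q-1}$. Also $\eps^2=O(\frac1m)$.

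For each $x\in\Sp^{q-1}$, each $i\in J(x)$ and each sign $\sigma=\pm1$ with $\sigma x_{k+i}\geq0$, put
\[
y^0=\sqrt{0.55}\,f_i(x)+\sigma\sqrt{0.45}\,e_{k+i},\qquad\hat y=y^0+\nu\,\Pi x,\qquad y=\frac{\hat y}{|\hat y|}\in\Sp^m.
\]
Then $|y^0|=1$, $|\hat y|\geq1-\nu$ and $|y-y^0|\leq2\nu$. Let $R\subseteq\Sp^{q-1}\times\Sp^m$ be the set of all pairs $(x,y)$ obtained in this way. It projects onto $\Sp^{q-1}$, and $R=-R$. We claim that, for some $D=\frac\pi2+O(\frac1m)$ and all $(x,y),(x',y')\in R$,
\begin{equation}\label{two}
d(x,y)\leq D\qquad\text{and}\qquad d(y,y')\leq d(x,x')+D.
\end{equation}
This implies the theorem. Applying the second inequality also to $(x,y)$ and $(-x',-y')$ shows that $\dis(R)\leq D$. By the first one, $|d(x,z)-d(y,z)|\leq D$ for all $z\in\Sp^m$. So the union of $R\cap(\Sp^n\times\Sp^m)$ and $\{(z,z);z\in\Sp^m\}$ is a correspondence of distortion at most $D$.

Write $\rho=|\Pi x|$ and $\rho'=|\Pi x'|$. By Proposition \ref{Branches}(c) and the choice of $\sigma$, we have $\ip x{\hat y}\geq\nu\rho^2-\eps\rho\geq-\frac{\eps^2}{4\nu}$. This gives the first inequality in (\ref{two}). For the second one, let $i,j$ be the indices used for $y,y'$, and put $f=f_i(x)$, $f'=f_j(x')$ and $t=d(x,x')$. There are three cases.
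\begin{itemize}
\item $i=j$. We may assume that $s:=\pi-d(y,y')$ is less than $\frac\pi2$. As $\sqrt{0.55/2}>0.52$ and $3\nu\leq\frac\kappa2$, Proposition \ref{Branches}(a) gives
\[
\sin s=|y+y'|\cos\frac s2\geq\frac{|y+y'|}{\sqrt2}\geq0.52\,|f+f'|-3\nu\geq\cos t.
\]
Hence $t\geq\frac\pi2-s$, that is, $d(y,y')\leq t+\frac\pi2$.

\item $i\neq j$ and $t\geq\frac\pi3$. Then $\ip y{y'}\geq-0.55-4\nu>-\frac{\sqrt3}2$, so $d(y,y')\leq\frac{5\pi}6\leq t+\frac\pi2$.

\item $i\neq j$ and $t<\frac\pi3$. Let $\delta=|x-x'|$. We have
\[
\ip f{\Pi x'}\geq-\eps\rho-\delta,\qquad\ip{f'}{\Pi x}\geq-\eps\rho'-\delta,
\]
and $\ip{\Pi x}{\Pi x'}\geq\frac12(\rho^2+\rho'^2)-\delta$. Note also that $\frac12\nu^2\rho^2-\nu\eps\rho\geq-\frac12\eps^2$, and similarly for $\rho'$. Together with Proposition \ref{Branches}(b), this yields $\ip{\hat y}{\hat y'}\geq-(0.825+3\nu)\delta-2\eps^2$. Since $\sin t=\delta\cos\frac t2\geq0.85\delta$, for large $m$ we obtain
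\[
\ip y{y'}\geq-0.85\delta-3\eps^2\geq-\sin t-3\eps^2\geq-\sin(t+9\eps^2).
\]
So $d(y,y')\leq t+\frac\pi2+9\eps^2$.\qedhere
\end{itemize}
\end{proof}

\section{A continuous limit function $\varphi$}\label{SecLimit}

It will be convenient to index spheres by the dimension of the ambient space. For $2\leq p\leq q$ and $\lambda\geq1$, we define
\[
\Gamma(p,q)=\dgh(\Sp^{p-1},\Sp^{q-1}),\qquad\varphi(\lambda)=\inf\left\{\Gamma(p,q);\tfrac qp>\lambda\right\}.
\]
The function $\varphi$ is nondecreasing. It takes values in $[\frac\pi4,\frac\pi2]$ by (\ref{BU}), and it tends to $\frac\pi2$ at infinity by (\ref{far}). The join theorem of Kim, Lim and M\'emoli \cite[Theorem B]{KLM} implies that
\begin{equation}\label{join}
\Gamma(p+p',q+q')\leq\max\{\Gamma(p,q),\Gamma(p',q')\}.
\end{equation}
A join never has a larger ratio $\frac qp$ than both of its factors, so (\ref{join}) does not prevent $\varphi$ from jumping. We will need a way to increase the ratio at a small cost.

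For $(a,b)\in[-1,1]^2$ let $\Delta(a,b)=|\arccos a-\arccos b|$, and let $K_D=\{\Delta\leq D\}$. A relation between spheres has distortion at most $D$ if and only if $(\ip x{x'},\ip y{y'})\in K_D$ for any two of its elements $(x,y),(x',y')$.

\begin{lemma}\label{Convex}
For $D\in[\frac\pi2,\pi]$, the set $K_D$ is compact and convex, and it contains the closed unit disk and the points $\pm(1,1)$. Every point with $\Delta=D$ is an extreme point of $K_D$.
\end{lemma}

\begin{proof}
Let $h_D(a)=\cos(\min(\pi,D+\arccos a))$, so that $K_D$ is the subset of the square defined by $b\geq h_D(a)$ and $a\geq h_D(b)$. The function $h_D$ equals its minimum $-1$ on $[-1,-\cos D]$. On $[-\cos D,1]$ it equals $a\cos D-\sqrt{1-a^2}\sin D$, which is strictly convex if $D<\pi$. So $h_D$ and $K_D$ are convex. Up to exchanging coordinates, the points with $\Delta=D$ are the points $(a,h_D(a))$ with $a\geq-\cos D$. They are extreme because such an $a$ is not interior to any interval on which $h_D$ is affine. Finally, if $\arccos b>\arccos a+\frac\pi2$, then $b<-\sqrt{1-a^2}$, so $(a,b)$ lies outside the unit disk.
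\end{proof}

Let $R\subseteq\Sp^{q-1}\times\Sp^{p-1}$ be a correspondence of distortion $D\geq\frac\pi2$, and let $\hat R=\{(tx,ty);t\geq0,(x,y)\in R\}$ be its cone. The relations we build below consist of pairs of unit vectors $(X,Y)$, each made of $\ell$ blocks and one extra component. Each pair has a type, which singles out at most one block, and in every other block $h$ the pair has an entry $(x_h,y_h)\in\hat R$.

When comparing two pairs $(X,Y)$ and $(X',Y')$, we call a block \textit{ordinary} if it is singled out by neither of them. We denote by $\rho$ the norm of the part of $X$ outside the ordinary blocks, which equals the corresponding norm for $Y$, and we define $\rho'$ in the same way. The \textit{remainder} $\mathbf{r}\in\R^2$ is the contribution of these parts to $(\ip X{X'},\ip Y{Y'})$. An ordinary block contributes a point of $|x_h||x_h'|K_D$. So by convexity and the Cauchy-Schwarz inequality,
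\begin{equation}\label{split}
(\ip X{X'},\ip Y{Y'})\in\sqrt{(1-\rho^2)(1-\rho'^2)}\,K_D+\mathbf{r}.
\end{equation}

\begin{prop}\label{Absorb}
If $2\leq p<q$ and $1\leq\ell\leq p$, then
\[
\Gamma(\ell p+\ell,\ \ell q+p)\leq\Gamma(p,q)+\arcsin(\ell^{-1/2}).
\]
\end{prop}

\begin{proof}
Let $R\subseteq\Sp^{q-1}\times\Sp^{p-1}$ be any correspondence. Its distortion $D$ is at least $\frac\pi2$ by (\ref{BU}). The idea is to discard the lightest block of a vector, and to use the vacated place to store the extra component. Let $R'$ consist of the pairs of unit vectors
\[
X=(x_1,\dots,x_\ell;w)\in(\R^q)^\ell\oplus\R^p,\qquad Y\in(\R^p)^\ell\oplus\R^\ell
\]
of the following types, where $(x_h,y_h)\in\hat R$ for all $h$.
\begin{itemize}
\item Type $0$: $w\in\R^\ell\subseteq\R^p$ and $Y=(y_1,\dots,y_\ell;w)$.
\item Type $i$, for $1\leq i\leq\ell$: $x_i=0$ and, for some sign $\sigma$ with $\sigma w_i\geq0$,
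\[
Y=\left(y_1,\dots,y_{i-1},\tfrac w{\sqrt2},y_{i+1},\dots,y_\ell;\tfrac{\sigma|w|}{\sqrt2}e_i\right).
\]
\end{itemize}
We check that $\mathbf{r}\in\rho\rho'K_{\pi/2}$ for any two elements of $R'$.
\begin{itemize}
\item Both have type $0$. Then $\mathbf{r}=\ip w{w'}(1,1)$.
\item Both have type $i\geq1$. Then $\mathbf{r}=\rho\rho'(a,\frac{a\pm1}2)$ for some $a\in[-1,1]$. The point $(a,\frac{a\pm1}2)$ lies on the segment from $\pm(1,1)$ to $\mp(1,0)$.
\item The types are distinct indices $i,j\geq1$. Then
\[
\mathbf{r}=\left(\ip w{w'},\tfrac1{\sqrt2}\big(\ip w{y_i'}+\ip{y_j}{w'}\big)\right),
\]
with $\rho^2=|w|^2+|y_j|^2$ and $\rho'^2=|w'|^2+|y_i'|^2$. Therefore
\[
|\mathbf{r}|^2\leq|w|^2|w'|^2+|w|^2|y_i'|^2+|y_j|^2|w'|^2\leq\rho^2\rho'^2.
\]
\item The types are $i\geq1$ and $0$. The coordinates of $\mathbf{r}$ are the inner products of $(y_i',w')\in\R^p\oplus\R^p$, which has norm $\rho'$, with the vectors $(0,w)$ and $\frac1{\sqrt2}(w,\sigma|w|e_i)$. These two vectors have norm $\rho$ and nonnegative inner product, so the claim follows from the triangle inequality for angles.
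\end{itemize}
Since $\sqrt{(1-\rho^2)(1-\rho'^2)}+\rho\rho'\leq1$, (\ref{split}) gives $\dis(R')\leq D$. Every unit vector $Y$ appears in a pair of type $0$. Every unit vector $X$ has a block with $|x_i|^2\leq\frac1\ell$, so it is within distance $\arcsin(\ell^{-1/2})$ of a vector appearing in a pair of type $i$. The triangle inequality for $\dgh$ now gives $\Gamma(\ell p+\ell,\ell q+p)\leq\frac D2+\arcsin(\ell^{-1/2})$.
\end{proof}

\begin{cor}\label{Continuous}
For all $\lambda\geq1$ and $\ell\geq1$ we have $\varphi(\lambda+\frac1\ell)\leq\varphi(\lambda)+\arcsin(\ell^{-1/2})$. In particular, $\varphi$ is continuous.
\end{cor}

\begin{proof}
Let $\frac qp>\lambda$. By (\ref{join}), $\Gamma(jp,jq)\leq\Gamma(p,q)$ for all $j\geq1$. Apply Proposition \ref{Absorb} to $(jp,jq)$ with $j$ large. The resulting ratio $\frac{\ell jq+jp}{\ell jp+\ell}$ tends to $\frac qp+\frac1\ell$, so it eventually exceeds $\lambda+\frac1\ell$. This proves the inequality, and continuity follows because $\varphi$ is nondecreasing.
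\end{proof}

\begin{prop}\label{Converge}
We have $\dgh(\Sp^m,\Sp^n)\geq\varphi\big(\frac{n+1}{m+1}\big)$ for all $1\leq m<n$. Moreover, $\dgh(\Sp^m,\Sp^n)-\varphi(\frac nm)\to0$ along any sequence of such pairs with $n\to\infty$.
\end{prop}

\begin{proof}
Put $p=m+1$ and $q=n+1$. By definition $\Gamma(p,q)\geq\varphi(\lambda)$ for all $\lambda<\frac qp$, so the first statement follows from continuity.

For the second one, we may pass to a subsequence and assume that $\frac nm\to\lambda\in[1,\infty]$. If $\lambda=\infty$, both terms tend to $\frac\pi2$ by (\ref{far}). Otherwise $p\to\infty$ and $\frac qp\to\lambda$, and it remains to prove that $\limsup\Gamma(p,q)\leq\varphi(\lambda)$. Fix $p_0,q_0$ with $\frac{q_0}{p_0}>\lambda$. Write $q-p=j(q_0-p_0)+b$ with integers $j\geq0$ and $0\leq b<q_0-p_0$, and let $s=p-jp_0$. Then
\[
(p,q)=j(p_0,q_0)+(s,s+b),\qquad s\geq p\left(1-\frac{q/p-1}{q_0/p_0-1}\right)\to\infty.
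\]
By Theorem \ref{Linear}, $\limsup\Gamma(s,s+b)\leq\frac\pi4\leq\Gamma(p_0,q_0)$. So (\ref{join}) gives $\limsup\Gamma(p,q)\leq\Gamma(p_0,q_0)$, and we take the infimum over $(p_0,q_0)$.
\end{proof}

\section{A phase transition for the function $\varphi$}\label{SecPhase}

We now go in the direction opposite to Proposition \ref{Absorb}: giving up a little in the ratio reduces the distortion, unless it is already close to $\frac\pi2$. Since $\varphi$ is an infimum, the gain has to be independent of the dimensions.

\begin{prop}\label{Strict}
If $1\leq\lambda'<\lambda$ and $\varphi(\lambda)>\frac\pi4$, then $\varphi(\lambda')<\varphi(\lambda)$.
\end{prop}

\begin{proof}
Let $D_*=2\varphi(\lambda)$, and fix $\tau\in(0,1)$ with $D_0:=\frac\pi2+\arcsin\tau<D_*$. Fix integers $\ell,r$ with $\frac r\ell\leq\frac1{\lambda'}-\frac1\lambda$ and unit vectors $u_1,\dots,u_\ell\in\R^r$ with $|\ip{u_i}{u_j}|\leq\tau$ for $i\neq j$. By (\ref{conc}), we can take $\ell=r^2$ random vectors with $r$ large.

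For $\theta\in(0,1]$ and $D\in[D_*,\pi]$, let $\Omega(\theta,D)$ be the maximum of $\Delta$ on the compact set $(1-\theta)K_D+\theta K_{D_0}$. It is nonincreasing in $\theta$, because $K_{D_0}\subseteq K_D$. By compactness, it tends to $\Omega(\theta,D_*)$ as $D$ decreases to $D_*$. The points with $\Delta=D_*$ are extreme in $K_{D_*}$ and do not belong to $K_{D_0}$, so $\Omega(\theta,D_*)<D_*$. We can therefore fix $\eta\in(0,1)$ with $\Omega(\frac1{2\ell},D_*)+2\eta<D_*$. Then we choose $p,q$ with $\frac qp>\lambda$ and a correspondence $R\subseteq\Sp^{q-1}\times\Sp^{p-1}$ whose distortion $D\geq D_*$ is so close to $D_*$ that
\begin{equation}\label{gain}
D_1:=\max\left\{\Omega\left(\tfrac1{2\ell},D\right)+2\eta,\ \Omega(\sin^2\eta,D)\right\}<D_*.
\end{equation}

This time a heavy block will be copied isometrically to an extra component $V=\R^q\otimes\R^r$. Consider the pairs of unit vectors $X\in(\R^q)^\ell\oplus V$, $Y\in(\R^p)^\ell\oplus V$ of the following types. Here $(x_h,y_h)\in\hat R$ for all $h$, and a $0$ among the blocks stands in position $i$.
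\begin{itemize}
\item Type $0$: $X=(x_1,\dots,x_\ell;w)$ and $Y=(y_1,\dots,y_\ell;w)$, with $|w|\geq\sin\eta$.
\item Type $A_i$: $X=(x_1,\dots,x_\ell;0)$ and $Y=(y_1,\dots,0,\dots,y_\ell;x_i\otimes u_i)$, with $|x_i|^2\geq\frac1\ell$.
\item Type $B_i$: $X=(x_1,\dots,0,\dots,x_\ell;y_i\otimes u_i)$ and $Y=(y_1,\dots,y_\ell;0)$, with $|y_i|^2\geq\frac1\ell$.
\end{itemize}
Any two such pairs have $\mathbf{r}\in\rho\rho'K_{D_0}$. Up to exchanging the roles of $X$ and $Y$, the cases are as follows.
\begin{itemize}
\item The types are equal. Then the two coordinates of $\mathbf{r}$ are equal.
\item The types are $A_i$ and $A_j$, $i\neq j$. The second coordinate of $\mathbf{r}$ is $\ip{x_i}{x_j'}\ip{u_i}{u_j}$, so $\mathbf{r}\in\rho\rho'([-1,1]\times[-\tau,\tau])\subseteq\rho\rho'K_{D_0}$.
\item The types are $A_i$ and $0$. Then $\mathbf{r}=(\ip{x_i}{x_i'},\ip{x_i\otimes u_i}{w'})$, so $|\mathbf{r}|\leq\rho\rho'$.
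\item The types are $A_i$ and $B_j$. Then $\mathbf{r}=0$ if $i=j$, and $\mathbf{r}=(\ip{x_i}{x_i'},\ip{y_j}{y_j'})$ otherwise. Again $|\mathbf{r}|\leq\rho\rho'$.
\end{itemize}
By (\ref{split}) and the AM-GM inequality, $(\ip X{X'},\ip Y{Y'})$ belongs to $(1-\theta)K_D+\theta K_{D_0}$ with $\theta=\frac12(\rho^2+\rho'^2)$. So $|d(X,X')-d(Y,Y')|\leq\Omega(\theta,D)$. We have $\theta\geq\sin^2\eta$ if both pairs have type $0$, and $\theta\geq\frac1{2\ell}$ otherwise.

It remains to complete this relation to a correspondence. If the component of a unit vector $X$ in $V$ has norm at least $\sin\eta$, then $X$ appears in a pair of type $0$. If not, $X$ is within distance $\eta$ of a unit vector $X^0$ with no component in $V$. There is a pair $(X^0,Y)$ of type $A_i$ for some $i$, and we add $(X,Y)$ to the relation. We treat the unit vectors $Y$ in the same way, using the types $B_i$. Only pairs of types $A_i$ and $B_i$ are perturbed in this process, so the resulting correspondence has distortion at most $D_1$. The ambient dimensions satisfy
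\[
\frac{\ell p+rq}{\ell q+rq}\leq\frac pq+\frac r\ell<\frac1{\lambda'},
\]
and (\ref{gain}) gives $2\varphi(\lambda')\leq D_1<2\varphi(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limit}]
Continuity and the limit formula are Corollary \ref{Continuous} and Proposition \ref{Converge}, and we have seen that $\varphi$ is nondecreasing and tends to $\frac\pi2$. By Theorem \ref{Linear}, the set $\{\varphi=\frac\pi4\}$ is an interval $[1,\lambda_c]$ with $\lambda_c\geq2+c$. By Proposition \ref{Strict}, $\varphi$ is strictly increasing on $[\lambda_c,\infty)$, and so it never reaches $\frac\pi2$.

To bound $\lambda_c$ from above, let $\mathcal{V}_j(\rho)$ be the normalized volume of a ball of radius $\rho\in(0,\frac\pi2)$ in $\Sp^j$, so that $\mathcal{V}_j(\rho)^{1/j}\to\sin\rho$ as $j\to\infty$. By \cite[Corollary 3.6]{LMW1},
\[
\dgh(\Sp^m,\Sp^n)\geq\mathcal{V}_n^{-1}(\mathcal{V}_m(\rho))-\rho\qquad\text{for all }1\leq m<n.
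\]
Take $\rho=\frac\pi{20}$. As $\sin^9\frac{3\pi}{10}<0.15<\sin\frac\pi{20}$, there is $\rho'\in(\frac{3\pi}{10},\frac\pi2)$ such that $\mathcal{V}_{9m}(\rho')<\mathcal{V}_m(\rho)$ for all large $m$. Hence $\varphi(9)\geq\rho'-\rho>\frac\pi4$, that is, $\lambda_c<9$.
\end{proof}

\begin{note}
The refinement of (\ref{BU}) in \cite{ABC} reads $2\dgh(\Sp^m,\Sp^n)\geq c_{m,n}\geq\arccos\frac{-1}{m+1}$. Here $c_{m,n}$ is the infimal scale at which the Vietoris-Rips complex of $\Sp^m$ receives a continuous odd map from $\Sp^n$. Equality in the second inequality is studied in \cite{LMW2}. Theorem \ref{Linear} shows that $c_{m,n}=\frac\pi2+\Theta(\frac1m)$ for all $m<n\leq(2+c)m$. Moreover, by \cite[Main Theorem (I)]{LMW1}, $c_{m,n}\to\frac\pi2$ when $m\to\infty$ and $\frac nm\to\lambda<\infty$. So in this regime the bound of \cite{ABC} is asymptotically sharp if and only if $\lambda\leq\lambda_c$.
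\end{note}

We have no reason to believe that either of our bounds for $\lambda_c$ is optimal. Also, the error term in Theorem \ref{Linear} relies on the map $g$ being Lipschitz, and we do not know whether such maps exist all the way up to the critical ratio.

\begin{question}
What is the value of $\lambda_c$? For each $\lambda<\lambda_c$, is there a constant $C_\lambda$ such that $\dgh(\Sp^m,\Sp^n)\leq\frac\pi4+\frac{C_\lambda}m$ whenever $m<n\leq\lambda m$?
\end{question}

\end{document}
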